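# Measure-valued transport with rough reaction rates and flux boundary conditions: the exact linear criterion and the nonlinear problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evers, Hille and Muntean proved that $\partial_t\mu+\partial_x(v\mu)=f\mu$ on $[0,1]$, with sticking boundaries, is well posed in the dual bounded Lipschitz norm when $f$ is piecewise Lipschitz and $v\ne0$ at its discontinuities. We determine exactly which bounded Borel functions $f$ give a well-posed problem. We then prove well-posedness for solution-dependent velocities and discontinuous rates, including absorption on the boundary alone, in every dimension. We also obtain first-order convergence of the Euler scheme and of boundary-layer approximations. For jump discontinuities on the interval, our transversality condition is necessary as well as sufficient for the nonlinear problem.

## 1. Introduction

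We study the equation

$$\partial_t\mu_t+\operatorname{div}(v[\mu_t]\mu_t)=f[\mu_t]\,\mu_t \tag{1}$$

for measures on a compact domain whose boundary retains the arriving mass. The model case is $f=-a\mathbf 1_{\{1\}}$ on $[0,1]$, which represents a flux boundary condition.

### Known results

Evers, Hille and Muntean [1] treat the linear problem on $[0,1]$. They assume that $v$ is Lipschitz, that $f$ is piecewise Lipschitz with finitely many discontinuities, and that $v\neq0$ at these points. They prove existence, uniqueness, Lipschitz dependence on the datum, and an $O(\varepsilon)$ error for regularisations of width $\varepsilon$.

Their sequel [2] allows $v=v[\mu]$ and constructs solutions as limits of an Euler scheme; see also [3]. It requires $f$ to be Lipschitz, and it leaves two problems open.

- The first is discontinuous $f$. The authors can describe "absorption in a boundary layer, but not yet absorption on the boundary alone".
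- The second is dimension $d\ge2$, where they lack an exit-time estimate [2, Remark 2.3].

The general theories in [4, 5, 6] also require Lipschitz reaction terms. The nonlocal equations on networks and constrained domains in [7, 8, 9] have no reaction term. To my knowledge, [1] and [2] remain the best results for this problem.

### New results

1. **Theorem A** replaces the sufficient condition of [1] by a necessary and sufficient one: $f=g+hv$, with $g$ Lipschitz and $h$ merely bounded and Borel.
2. **Theorem B** solves both problems left in [2] under transversality assumptions. It also covers rates that are nowhere continuous, and gives the vanishing boundary-layer limit for the nonlinear equation at the optimal order.
3. **Theorem C** shows that transversality is the exact condition for the nonlinear problem with jump discontinuities on the interval. Without it, existence and uniqueness can each fail.

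The main step is to write the logarithmic weight of a particle as a line integral and integrate by parts in time, over the whole time interval. This uses the time regularity of the solution in place of spatial regularity of $f$.

We borrow several classical devices: penalisation for reflected equations [10], McShane's extension formula, and averaging of cocycles from Livšic-type cohomology theory. The principle that transversal crossing compensates for discontinuities is familiar from discontinuous ODEs [11].

## 2. Setting and results

Let $K\subset\mathbb R^d$ be the closure of a bounded connected open set with $C^2$ boundary and outer normal $n$. For $d=1$ we take $K=[0,1]$. Fix $\rho\in C^2(\mathbb R^d)$, constant outside a compact set, with

$$K=\{\rho\le0\},\qquad \partial K=\{\rho=0\},\qquad \nabla\rho=n\ \text{ on }\partial K.$$

Write $|\varphi|_L$ for the Lipschitz constant and $\|\varphi\|_\infty$ for the pointwise supremum norm. For a finite signed measure put

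$$\|\mu\|=\sup\{\langle\mu,\varphi\rangle:\ \|\varphi\|_\infty+|\varphi|_L\le1\}.$$

Let $\mathcal M^+$ be the cone of finite positive measures. Its subset $\mathcal M_R$ of measures of mass at most $R$ is convex and compact for this norm. As in [2], we assume throughout that for every $R$,

$$|v[\mu](x)-v[\nu](y)|\le C_R(\|\mu-\nu\|+|x-y|)\qquad(\mu,\nu\in\mathcal M_R,\ x,y\in K).$$

A *rate* is a Borel function $f$ on $\mathcal M^+\times K$ that is bounded on each $\mathcal M_R\times K$ and satisfies $f\le M$ for some constant $M\ge0$.

A particle in a field $u(t,x)$ follows a Lipschitz curve $X$ in $K$, according to one of two rules.

- **Sliding.** $\dot X=u(t,X)-\lambda\nabla\rho(X)$, where $\lambda\ge0$, and $\lambda=0$ when $X\notin\partial K$.
- **Stopping.** $\dot X=u(t,X)$ until $X$ reaches a boundary point with $u\cdot n>0$, where it then stays. For this rule only, we assume $v[\mu]\cdot n\ne0$ on $\partial K$ for all $\mu$.

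For $d=1$ we always use the sliding rule. For time-independent $u$ it gives exactly the stopped flow of [1].

The *effective velocity* $\hat v[\mu]$ equals $v[\mu]$ in the interior. On $\partial K$ it equals $v[\mu]-(v[\mu]\cdot n)n$ for sliding and $0$ for stopping.

A *mild solution* of (1) is a $\|\cdot\|$-continuous curve, bounded in total variation on compact time intervals, such that

$$\mu_t=P_{0,t}\mu_0+\int_0^tP_{s,t}\big(f[\mu_s]\mu_s\big)\,ds. \tag{2}$$

Here $P_{s,t}$ is push-forward along the particle paths of $u(t,x)=v[\mu_t](x)$. The integral is taken setwise, which agrees with the Bochner integral by [1, Appendix C]. Measures are positive, except in Theorem A, where they may be signed.

### The linear problem

Let $d=1$, and let $v$ and $f$ be independent of $\mu$. The *rest points* are the zeros of $v$ and the endpoints where $v$ points outwards. A Borel set is *negligible* if it is Lebesgue-null and contains no rest point.

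Let $[f]_v\in[0,\infty]$ be the infimum of the constants $C$ such that

$$|f(x)-f(y)|\le C\big(|x-y|+|v(x)|+|v(y)|\big) \tag{3}$$

for all $x,y$ outside some negligible set.

**Theorem A.** *Let $v$ be Lipschitz and $f$ bounded and Borel on $[0,1]$. Every finite signed measure $\mu_0$ has a unique mild solution $S_t\mu_0$. The following are equivalent.*

1. *$S_t$ is $\|\cdot\|$-continuous for all $t$ in some interval of positive length.*
2. *$\sup_{t\le T}\|S_t\|<\infty$ for every $T$.*
3. *$[f]_v<\infty$.*
4. *Outside a negligible set, $f=g+hv$ with $g$ Lipschitz and $h$ bounded and Borel.*

*Moreover,*

$$\|S_t\|\le e^{(|v|_L+\|f\|_\infty)t}\big(1+(2+t)[f]_v\big),\qquad [f]_v\le e^{\|f\|_\infty}\sup_{t\le1}\|S_t\|. \tag{4}$$

Thus, if $v$ has no zeros, every bounded Borel $f$ is allowed. For arbitrary $v$, one may take $f=v\mathbf 1_E$ with any Borel set $E$. On the other hand, the continuous rate $f(x)=\sqrt x$ is not allowed when $v(x)=x$.

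### The nonlinear problem

Fix $R$. An *interface* is a finite, possibly empty, union $\Sigma$ of compact sets $\Sigma_i\subset K\cap\{\sigma_i=0\}$, where $\sigma_i\in C^1(\mathbb R^d)$ and

$$v[\mu]\cdot\nabla\sigma_i>0,\qquad \hat v[\mu]\cdot\nabla\sigma_i>0\qquad\text{on }\Sigma_i,\text{ for all }\mu\in\mathcal M_R.$$

The sets $\Sigma_i$ may intersect. A bounded Borel function $q$ on $\mathcal M_R\times K$ is *$\Sigma$-regular* if, for some $C$,

$$\begin{aligned}|q[\mu](x)-q[\nu](x)|&\le C\|\mu-\nu\|,\\ |q[\mu](x)-q[\mu](y)|&\le C|x-y|\qquad\text{whenever }C|x-y|<\operatorname{dist}(x,\Sigma).\end{aligned}$$

We set $\operatorname{dist}(x,\emptyset)=\infty$. The second condition holds if $q[\mu]$ is uniformly Lipschitz on the components of $K\setminus\Sigma$, because any $x,y\in K$ are joined in $K$ by a path of length $O(|x-y|)$.

A rate is *admissible* if for every $R$ there are an interface $\Sigma$ and finitely many $\psi_k\in C^1(\mathbb R^d)$ such that, on $\mathcal M_R\times K$,

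$$f[\mu](x)=g[\mu](x)+\sum_kh_k[\mu]\big(x,\psi_k(x)\big)\;\hat v[\mu](x)\cdot\nabla\psi_k(x). \tag{5}$$

Here $g$ is $\Sigma$-regular. Each $h_k[\mu](x,y)$ is bounded and Borel, and is $\Sigma$-regular in $(\mu,x)$ uniformly in $y\in\mathbb R$. **No regularity in $y$ is required.**

**Proposition 1.** *A rate is admissible if, on each $\mathcal M_R\times K$, it has one of the following forms.*

*(a) $f=g+\mathbf 1_{\partial K}\,b\;v\cdot n$, with $g$ and $b$ $\Sigma$-regular.*

*(b) $f=g-a\mathbf 1_{\partial K}$, with $g$ and $a$ $\Sigma$-regular. Here $a=0$ on $\partial K\setminus\Gamma$, for a compact $\Gamma\subset\partial K$ on which $v[\mu]\cdot n>0$ for all $\mu\in\mathcal M_R$.*

*(c) $d=1$ and $f=g+hv$. Here $g$ is Lipschitz in $(\mu,x)$, and $h$ is bounded, Borel, and Lipschitz in $\mu$ uniformly in $x$.*

*(d) $d=1$, and $f=f(x)$ is locally Lipschitz outside a closed set $G$ on which no $v[\mu]$ vanishes. The case $G=[0,1]$ is allowed.*

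*Proof.* (a) Use $\mathbf 1_{\partial K}\,v\cdot n=v\cdot\nabla\rho-\hat v\cdot\nabla\rho$, and absorb $b\,v\cdot\nabla\rho$ into $g$.

(b) Let $c>0$ be a lower bound for $v\cdot n$ on $\mathcal M_R\times\Gamma$. Apply (a) with $b=-a/\max(v\cdot\nabla\rho,c)$.

(c) Put $\ell[\mu](x)=(1-x)h[\mu](0)+xh[\mu](1)$. Then $f=(g+\ell v)+(h-\ell)\hat v$. This is (5) with $\Sigma=\emptyset$, $\psi_1(x)=x$ and $h_1[\mu](x,y)=(h-\ell)[\mu](y)$, extended by zero for $y\notin[0,1]$.

(d) By compactness, $|v[\mu]|\ge c>0$ on a neighbourhood of $G$ for all $\mu\in\mathcal M_R$. Take a Lipschitz cutoff $\zeta$ supported in that neighbourhood, with $0\le\zeta\le1$ and $\zeta=1$ near $G$. Apply (c) with $g=(1-\zeta)f$ and $h=\zeta f/v$. ∎

**Theorem B.** *Let $f$ be admissible, in any dimension and for either boundary rule. Fix $T,R_0>0$ and put $R=e^{MT}R_0$.*

*(a) Every $\mu_0\in\mathcal M_{R_0}$ has a unique mild solution on $[0,T]$. Any two such solutions satisfy*

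$$\sup_{t\le T}\|\mu_t-\nu_t\|\le C\|\mu_0-\nu_0\|. \tag{6}$$

*(b) Let $\pi=\{t_j\}$ be a partition of $[0,T]$ of mesh $|\pi|$. Let $\mu^\pi$ start at $\mu_0$ and solve, on each $[t_j,t_{j+1}]$, the linear equation with coefficients $v[\mu^\pi_{t_j}]$ and $f[\mu^\pi_{t_j}]$. Then*

$$\sup_{t\le T}\|\mu^\pi_t-\mu_t\|\le C|\pi|.$$

*In (c) and (d), $\tilde f\le M$ is any rate, and $\tilde\mu$ is any mild solution for $(v,\tilde f)$ with datum $\mu_0$.*

*(c) Let $\Sigma$ be an interface. Let $\Gamma\subset\partial K$ be compact, with $v\cdot n>0$ on $\mathcal M_R\times\Gamma$. If $\tilde f=f$ outside*

$$U_\varepsilon=\{x\in K:\operatorname{dist}(x,\Sigma)\le\varepsilon\}\cup\{x\in K\setminus\partial K:\operatorname{dist}(x,\Gamma)\le\varepsilon\},$$

*then $\sup_{t\le T}\|\tilde\mu_t-\mu_t\|\le C\varepsilon$.*

*(d) Let $d=1$. Suppose that $e=\tilde f-f$ depends only on $x$ and vanishes outside a closed set $G$ on which no $v[\mu]$ vanishes. Then*

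$$\sup_{t\le T}\|\tilde\mu_t-\mu_t\|\le C\Big(\max_x\Big|\int_0^xe(y)\,dy\Big|+|e(0)|+|e(1)|\Big).$$

*The constants do not depend on $\pi$, on $\varepsilon$, or on the data in $\mathcal M_{R_0}$. For fixed $\Sigma,\Gamma,G$, they depend on $\tilde f$ only through a bound for $|\tilde f|$ on $\mathcal M_R\times K$.*

By (b), our solution is also the unique mild solution in the Euler-limit sense of [2]. Part (d) covers rapidly oscillating rates that converge only weakly.

The order in (c) is optimal. Take $v\equiv1$, $\mu_0=\delta_0$, $f=-\mathbf 1_{\{1\}}$ and $\tilde f=-\mathbf 1_{[1-\varepsilon,1]}$. The two masses at time $1$ are $1$ and $e^{-\varepsilon}$.

### Sharpness

**Theorem C.** *Let $d=1$, and let $f=f(x)$ be bounded and Borel.*

*(a) Let $f$ be piecewise Lipschitz with finite discontinuity set $J$. Assume that $f(z-)\ne f(z+)$ at interior points of $J$, and that at each endpoint in $J$ some $v[\mu]$ points strictly outwards. Then the following are equivalent.*

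- *(i) $v[\mu](z)\ne0$ for all $\mu\in\mathcal M^+$ and all $z\in J$.*
- *(ii) For every $R_0$ there are $T,C>0$, and a choice of mild solution on $[0,T]$ for each datum in $\mathcal M_{R_0}$, such that (6) holds.*

*(b) Let $f$ be locally Lipschitz outside a closed set $G$, and assume only that $v[\mu_0]$ has no zero on $G$. Then there is a unique mild solution on some interval $[0,T^*)$ with $T^*>0$. Either $T^*=\infty$, or $\mu_t$ converges as $t\uparrow T^*$ to a measure whose velocity has a zero on $G$.*

*(c) For $f=-\mathbf 1_{\{1\}}$, there is a pair $(v,\mu_0)$ with no mild solution on any time interval, and a pair with two distinct local mild solutions.*

## 3. Characteristics and the representation formula

Fix $R$ and $T$, and let $V>0$ bound $|v|$ on $\mathcal M_R\times K$. For a Borel path $m:[0,T]\to\mathcal M_R$, an *$m$-characteristic* is a particle path for $u(t,x)=v[m_t](x)$.

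**Lemma 2.** *Exactly one forward $m$-characteristic starts from each point at each time, and it satisfies $\dot X_t=\hat v[m_t](X_t)$ a.e. If $X$ is an $m$-characteristic and $Y$ is an $m'$-characteristic, then*

$$\sup_{s\le t}|X_s-Y_s|\le CD_t,\qquad D_t:=|X_0-Y_0|+\int_0^t\|m_s-m'_s\|\,ds. \tag{7}$$

*Proof.* Extend $v$ to a bounded Lipschitz map on $\mathcal M_R\times\mathbb R^d$.

*Sliding.* Solve the penalised equation

$$\dot X^k=u(t,X^k)-k\rho^+(X^k)\nabla\rho(X^k).$$

Choose $\eta>0$ with $|\nabla\rho|^2\ge\frac12$ on $\{0\le\rho\le\eta\}$. In this region $\frac d{dt}\rho(X^k)\le C-\frac k2\rho(X^k)$. Hence $k\rho^+(X^k)\le2C$ for large $k$. Along a subsequence, $X^k\to X$ uniformly and $k\rho^+(X^k)\to\lambda$ weak-star in $L^\infty$. The limit $X$ lies in $K$, and $\lambda\ge0$ vanishes a.e. where $\rho(X)<0$. So $X$ is a characteristic.

For any characteristic, $\frac d{dt}\rho(X)=0$ a.e. on $\{\rho(X)=0\}$. Therefore

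$$0\le\lambda=u\cdot n\le V\qquad\text{for a.e. }t\text{ with }X_t\in\partial K, \tag{8}$$

which gives $\dot X=\hat v$. Taylor's formula for $\rho$ gives $n(x)\cdot(y-x)\le C|x-y|^2$ for $x\in\partial K$ and $y\in K$. With (8), this yields

$$\tfrac12\tfrac d{dt}|X-Y|^2\le C|X-Y|^2+C|X-Y|\,\|m_t-m'_t\|.$$

Gronwall's lemma gives (7) and uniqueness.

*Stopping.* Since $\mathcal M_R$ is compact and connected, $\partial K$ splits into disjoint compact sets $\Gamma_\pm$ such that $\pm v[\mu]\cdot\nabla\rho\ge c>0$ within some distance $r$ of $\Gamma_\pm$, for all $\mu\in\mathcal M_R$. A solution of $\dot X=u$ in $K$ cannot leave through $\Gamma_-$, and lies on $\Gamma_-$ at most at its initial time. The characteristic is this solution, frozen at its first hitting time $\tau_X$ of $\Gamma_+$. In particular $\dot X=\hat v$ a.e.

Assume $\tau_X\le\tau_Y$. Gronwall's lemma gives (7) up to time $t\wedge\tau_X$. If $\tau_X<t$, put $\delta=|X_{\tau_X}-Y_{\tau_X}|\le CD_t$. Then $\rho(Y_{\tau_X})\ge-C\delta$, and $\rho(Y)$ increases at rate at least $c$ while $Y$ is moving within distance $r$ of $\Gamma_+$. For $\delta$ below a fixed threshold, this gives $t\wedge\tau_Y-\tau_X\le C\delta$. Above the threshold, the same bound is trivial. Hence

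$$|t\wedge\tau_X-t\wedge\tau_Y|\le CD_t, \tag{9}$$

and (7) follows because $|\dot Y|\le V$. ∎

*Remark.* The proof of (9) compares the two fields $u,u'$ only through $\int_0^t\|u-u'\|_\infty\,ds$. For uniformly transversal fields with the same outflow boundary, it therefore gives the estimate $|t\wedge\tau-t\wedge\tau'|\le Ct\|u-u'\|_\infty$ asked for in [2, Remark 2.3].

Without transversality that estimate is false. In the unit disc, starting at $(0,1)$, the fields $(1,0)$ and $(1,-\varepsilon)$ have exit times $0$ and $2\varepsilon/(1+\varepsilon^2)$. Now take $t=\varepsilon$.

**Lemma 3.** *Let $X_t(x)$ be the $m$-characteristic with $X_0(x)=x$, and let $P_{s,t}$ be the push-forwards along $m$-characteristics. Let $a\le M$ be bounded and Borel on $[0,T]\times K$. For every finite signed $\mu_0$, the curve*

$$\mu_t=(X_t)_\#\big(e^{A_t}\mu_0\big),\qquad A_t(x)=\int_0^ta(s,X_s(x))\,ds, \tag{10}$$

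*is the only continuous, total-variation-bounded solution of*

$$\mu_t=P_{0,t}\mu_0+\int_0^tP_{s,t}(a(s,\cdot)\mu_s)\,ds.$$

*It is Lipschitz in $t$, with constant $(V+\|a\|_\infty)e^{MT}|\mu_0|(K)$.*

*Proof.* By the flow property, the curve (10) satisfies

$$P_{s,t}(a(s,\cdot)\mu_s)=(X_t)_\#\big(a(s,X_s)e^{A_s}\mu_0\big).$$

Integration in $s$ gives the equation. Differentiating $\varphi(X_t)e^{A_t}$ in $t$ gives the Lipschitz bound.

Suppose the difference of two solutions has total variation at most $B$ on $[0,T]$. By induction, the equation bounds it at time $t$ by $B(\|a\|_\infty t)^k/k!$ for every $k$. So the difference vanishes. ∎

Consequently, for any rate, every mild solution with datum in $\mathcal M_{R_0}$ has the form (10), with $m=\mu$ and $a(s,\cdot)=f[\mu_s]$. It stays in $\mathcal M_R$, where $R=e^{MT}R_0$, and is Lipschitz in time with constant

$$\Lambda=R\Big(V+\sup_{\mathcal M_R\times K}|f|\Big). \tag{11}$$

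We will also use the substitution rule

$$\int_s^th(p_r)\dot p_r\,dr=\int_{p_s}^{p_t}h(y)\,dy \tag{12}$$

for Lipschitz $p$ and bounded Borel $h$. It holds for continuous $h$ and is preserved under bounded pointwise limits. The path $p$ need not be monotone.

## 4. Proof of Theorem A

Let $\Phi_t$ be the stopped flow, $L=|v|_L$, and $A_t=\int_0^tf\circ\Phi_s\,ds$. Lemma 3 gives existence and uniqueness, with $S_t\mu_0=(\Phi_t)_\#(e^{A_t}\mu_0)$.

Until it reaches a rest point, an orbit has nonzero velocity of one sign. By (12) it spends zero time in any negligible set. Hence $A_t$ does not depend on the values of $f$ on such a set.

**3 ⇒ 4.** Suppose (3) holds with constant $C$ outside a negligible set $N$. Define

$$g(x)=\inf_{y\notin N}\big\{f(y)+C|v(y)|+C|x-y|\big\}.$$

Then $|g|_L\le C$. For $x\notin N$, the choice $y=x$ gives $g(x)\le f(x)+C|v(x)|$, while (3) gives $g(x)\ge f(x)-C|v(x)|$. Put $h=(f-g)/v$ on $\{v\ne0\}\setminus N$, and $h=0$ elsewhere. Then $\|h\|_\infty\le C$, and $f=g+hv$ outside $N$.

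**4 ⇒ 2.** Let $C$ bound $|g|_L$ and $\|h\|_\infty$. Extend $v$ and $h$ to $\mathbb R$ by their endpoint values, and let $\bar\Phi_t$ be the flow of the extended field. Then $\Phi_t(x)$ is the projection of $\bar\Phi_t(x)$ onto $[0,1]$. Both maps are $e^{Lt}$-Lipschitz, and $(hv)(\Phi_tx)=(hv)(\bar\Phi_tx)$. By (12),

$$A_t(x)=\int_0^tg(\Phi_sx)\,ds+\int_x^{\bar\Phi_t(x)}h(y)\,dy.$$

Thus $|A_t|_L\le C(2+t)e^{Lt}$. Since $\langle S_t\mu,\varphi\rangle=\langle\mu,e^{A_t}\varphi\circ\Phi_t\rangle$, we get

$$\|S_t\|\le e^{\|f\|_\infty t}\big(e^{Lt}+|A_t|_L\big).$$

This proves 2. Letting $C\downarrow[f]_v$ in the previous step gives the first inequality in (4).

**2 ⇒ 1** is immediate.

**1 ⇒ 3.** Testing $S_t(\delta_x-\delta_y)$ against the constant $1$ gives $|e^{A_t}|_L\le\|S_t\|$. Hence

$$|A_t|_L\le e^{\|f\|_\infty t}\|S_t\|. \tag{13}$$

The sets $\{t:|A_t|_L\le k\}$, $k\in\mathbb N$, are closed and cover an interval. By Baire's theorem, one of them contains an interval $[\alpha,\beta]$ with $\alpha<\beta$. The functions

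$$g=\frac{A_\beta-A_\alpha}{\beta-\alpha},\qquad H=\frac1{\beta-\alpha}\int_\alpha^\beta A_t\,dt$$

are then Lipschitz. Average the identity $A_s+A_t\circ\Phi_s=A_{s+t}$ over $t\in[\alpha,\beta]$:

$$A_s+H\circ\Phi_s=H+\int_0^s\frac{A_{\beta+r}-A_{\alpha+r}}{\beta-\alpha}\,dr=H+\int_0^sg\circ\Phi_r\,dr.$$

That is,

$$\int_0^s(f-g)(\Phi_rx)\,dr=H(x)-H(\Phi_sx). \tag{14}$$

At a rest point, (14) gives $f=g$. On each component of $\{x\in(0,1):v(x)\ne0\}$, it gives $\int_x^y(f-g)/v=H(x)-H(y)$ by substitution. So $f-g=-vH'$ a.e. there. The only remaining points are endpoints that are not rest points, and these form a negligible set.

Thus $|f-g|\le|H|_L|v|$ outside a negligible set, and $[f]_v\le\max(|g|_L,|H|_L)$. This proves 3. If $\sup_{t\le1}\|S_t\|<\infty$, we may take $[\alpha,\beta]=[0,1]$. Since $A_0=0$, (13) then gives the second inequality in (4). ∎

## 5. Stability of the particle weights

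**Lemma 4.** *Let $h$ be bounded and Borel on $[0,t]\times\mathbb R$. Suppose that $s\mapsto h(s,\cdot)$ has total variation $W<\infty$ in the supremum norm. For Lipschitz $p,q:[0,t]\to\mathbb R$,*

$$\Big|\int_0^t\big(h(s,p_s)\dot p_s-h(s,q_s)\dot q_s\big)\,ds\Big|\le(2\|h\|_\infty+W)\,\|p-q\|_\infty.$$

*Proof.* Take a partition $0=s_0<\dots<s_l=t$ of mesh $\eta$, and replace $h(s,\cdot)$ by $h(s_j,\cdot)$ on $[s_j,s_{j+1})$. This changes the integral by at most $\eta W(|p|_L+|q|_L)$.

Put $I_j(s)=\int_{q_s}^{p_s}h(s_j,y)\,dy$. By (12), the new integral equals

$$\sum_{j=0}^{l-1}\big(I_j(s_{j+1})-I_j(s_j)\big)=I_{l-1}(t)-I_0(0)+\sum_{j=1}^{l-1}(I_{j-1}-I_j)(s_j).$$

Its modulus is at most $(2\|h\|_\infty+W)\|p-q\|_\infty$. Let $\eta\to0$. ∎

**Lemma 5.** *Let $\Sigma$, $\Gamma$ and $U_\varepsilon$ be as in Theorem B(c). On $[0,T]$, every $m$-characteristic meets $\Sigma$ at most $C$ times and spends time at most $C\varepsilon$ in $U_\varepsilon$. The constant is independent of $m$, of $\varepsilon\ge0$ and of the starting point.*

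*Proof.* The field $v$ is continuous on $\mathcal M_R\times K$, and $\hat v$ is continuous on $\mathcal M_R\times\partial K$. By compactness there are $c,r>0$ such that, for all $\mu\in\mathcal M_R$:

- $\hat v[\mu]\cdot\nabla\sigma_i\ge c$ within distance $2r$ of $\Sigma_i$;
- $v[\mu]\cdot\nabla\rho\ge c$ within distance $2r$ of $\Gamma$.

For $\varepsilon>r$ the time bound is trivial, so let $\varepsilon\le r$. Divide $[0,T]$ into at most $1+TV/r$ intervals of length at most $r/V$, and consider one of them.

If $X$ comes within distance $r$ of $\Sigma_i$ during this interval, it stays within distance $2r$ throughout. Then $\frac d{dt}\sigma_i(X)\ge c$ a.e. on the interval. So $X$ meets $\Sigma_i$ at most once, and $|\sigma_i(X)|\le C\varepsilon$ holds for a time at most $2C\varepsilon/c$. This includes all times at which $\operatorname{dist}(X,\Sigma_i)\le\varepsilon$.

If $X$ comes within distance $r$ of $\Gamma$, then a.e. on the interval $\frac d{dt}\rho(X)$ is at least $c$ when $X\notin\partial K$, and is zero otherwise. So $\rho(X)$ is nondecreasing, and $-C\varepsilon\le\rho(X)<0$ holds for a time at most $C\varepsilon/c$.

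Sum over $i$ and over the intervals. ∎

**Proposition 6.** *Let $f$ be admissible. Let $m,m':[0,T]\to\mathcal M_R$ have total variation at most $\Lambda T$ with respect to $\|\cdot\|$. Let $X$ be an $m$-characteristic and $Y$ an $m'$-characteristic. Then, for $t\le T$,*

$$\Big|\int_0^t\big(f[m_s](X_s)-f[m'_s](Y_s)\big)\,ds\Big|\le CD_t.$$

*Proof.* Put $\delta=\sup_{s\le t}|X_s-Y_s|$, so that $\delta\le CD_t$ by (7). Let $Q$ be either $g$ or one of the functions $h_k[\,\cdot\,](\,\cdot\,,y)$ in (5). Boundedness and $\Sigma$-regularity give

$$|Q[m_s](X_s)-Q[m'_s](Y_s)|\le\omega(s),$$

where

$$\omega(s)=C\|m_s-m'_s\|+C\delta+C\,\mathbf 1_{\{\operatorname{dist}(X_s,\Sigma)\le C\delta\}}.$$

The function $\omega$ does not depend on $y$, and $\int_0^t\omega\le CD_t$ by Lemma 5. This handles the term $g$.

For the $k$-th term of (5), put

$$h(s,y)=h_k[m_s](X_s,y),\qquad p=\psi_k(X),\qquad q=\psi_k(Y).$$

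By Lemma 2, along $X$ this term equals $h(s,p_s)\dot p_s$ a.e. Along $Y$ it equals $h_k[m'_s](Y_s,q_s)\dot q_s$, which differs from $h(s,q_s)\dot q_s$ by at most $C\omega(s)$. By Lemma 4, it remains to bound the variation of $s\mapsto h(s,\cdot)$.

For $s<s'$ we claim that

$$\|h(s',\cdot)-h(s,\cdot)\|_\infty\le C\|m_{s'}-m_s\|+C(s'-s)+C\,\mathbf 1_{\{X([s,s'])\cap\Sigma\ne\emptyset\}}.$$

The first term accounts for changing the measure. If $X([s,s'])$ meets $\Sigma$, boundedness of $h_k$ gives the claim. Otherwise this compact arc has positive distance from $\Sigma$. Subdividing it finely and using spatial $\Sigma$-regularity gives the second term.

Now sum over any partition. By Lemma 5 there are at most $C$ visits to $\Sigma$, and each lies in at most two intervals of the partition. So the variation is at most $C(\Lambda T+T+1)$. ∎

## 6. Proof of Theorem B

Let $\Lambda$ be as in (11). Let $\mu_0\in\mathcal M_{R_0}$, and let $m$ be a path in $\mathcal M_R$ of variation at most $\Lambda T$. Write $\Psi(m,\mu_0)$ for the curve (10) with $a(s,\cdot)=f[m_s]$. It is a $\Lambda$-Lipschitz curve in $\mathcal M_R$.

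For $\|\varphi\|_\infty+|\varphi|_L\le1$, put $F^m_t(x)=\varphi(X_t(x))e^{A_t(x)}$. Lemma 2 and Proposition 6 give

$$|F^m_t|\le e^{MT},\qquad |F^m_t(x)-F^{m'}_t(y)|\le C|x-y|+C\int_0^t\|m_s-m'_s\|\,ds.$$

In particular, $F^m_t$ is Lipschitz with a uniform constant. We have

$$\langle\Psi(m,\mu_0)_t-\Psi(m',\nu_0)_t,\varphi\rangle=\langle\mu_0-\nu_0,F^m_t\rangle+\langle\nu_0,F^m_t-F^{m'}_t\rangle.$$

Therefore

$$\|\Psi(m,\mu_0)_t-\Psi(m',\nu_0)_t\|\le C\|\mu_0-\nu_0\|+C\int_0^t\|m_s-m'_s\|\,ds. \tag{15}$$

**(a)** The $\Lambda$-Lipschitz curves in $\mathcal M_R$ form a complete space in the uniform metric, and $\Psi(\cdot,\mu_0)$ maps this space into itself. By (15), its $k$-th iterate has Lipschitz constant at most $(CT)^k/k!$. So it has a unique fixed point. By Lemma 3 and (11), the fixed points are exactly the mild solutions. Gronwall's lemma applied to (15) gives (6).

**(b)** Put $m_t=\mu^\pi_{t_j}$ for $t\in[t_j,t_{j+1})$, and $m_T=\mu^\pi_T$. Applying (10) on successive steps shows that $\mu^\pi$ is given by (10) for this $m$. In particular it stays in $\mathcal M_R$ and is $\Lambda$-Lipschitz. So $m$ has variation at most $\Lambda T$, we have $\mu^\pi=\Psi(m,\mu_0)$, and $\|m_t-\mu^\pi_t\|\le\Lambda|\pi|$. By (15),

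$$\|\mu^\pi_t-\mu_t\|\le C\int_0^t\big(\|\mu^\pi_s-\mu_s\|+\Lambda|\pi|\big)\,ds.$$

Gronwall's lemma gives the claim.

**(c) and (d).** Enlarge $\Lambda$ so that it also bounds (11) for $\tilde f$. Let $X$ be the $\tilde\mu$-characteristics, and put

$$E=\sup_{t\le T,\ x\in K}\Big|\int_0^t(\tilde f-f)[\tilde\mu_s](X_s(x))\,ds\Big|.$$

The curves $\tilde\mu$ and $\Psi(\tilde\mu,\mu_0)$ have the same characteristics and differ only in their weights. Hence $\|\tilde\mu_t-\Psi(\tilde\mu,\mu_0)_t\|\le RE$. By (15) and Gronwall's lemma,

$$\sup_{t\le T}\|\tilde\mu_t-\mu_t\|\le CE.$$

In case (c), Lemma 5 gives $E\le C\varepsilon$.

In case (d), choose $c>0$ with $|v|\ge c$ on $\mathcal M_R\times G$. Put

$$u_s=v[\tilde\mu_s](X_s),\qquad w_s=\frac{u_s}{\max(u_s^2,c^2)},\qquad B(x)=\int_0^xe(y)\,dy.$$

The function $w$ is bounded and Lipschitz in $s$, uniformly in the starting point. By (12) and Lemma 2, for a.e. $s$,

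$$e(X_s)=w_s\,\frac d{ds}B(X_s)+e(X_s)\mathbf 1_{\{0,1\}}(X_s).$$

Integration by parts gives $E\le C\|B\|_\infty+T(|e(0)|+|e(1)|)$. ∎

## 7. Proof of Theorem C

### Part (a)

The implication (i) ⇒ (ii) follows from Proposition 1(d) and Theorem B.

Assume (ii), and suppose that $v[\mu^*](z)=0$ for some $\mu^*\in\mathcal M^+$ and $z\in J$. We construct data at distance $O(\theta^3)$ whose solutions separate by an amount of order $\theta^2$.

*Constants.* If $z$ is an endpoint, assume by symmetry that $z=1$, and choose $\mu^{**}$ with $v[\mu^{**}](1)>0$. Otherwise put $\mu^{**}=\mu^*$. Let $R_0=1+\mu^*(K)+\mu^{**}(K)$. Take $T$ from (ii), and let $R,V,\Lambda$ be as in Section 3. Let $\kappa\ge1$ be a Lipschitz constant of $v$ on $\mathcal M_R\times K$, and put

$$b=\kappa(R_0+1+\Lambda),\qquad c=\min\Big\{1,\frac1{8b},\frac1{2V}\Big\}.$$

*Data.* Let $\theta>0$ be small.

- If $z$ is interior, put $\alpha=\mu^*$, $x^\pm=z\pm\theta^2$ and $f^\pm=f(z\pm)$.
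- If $z=1$, choose $\alpha$ on the segment from $\mu^*$ to $\mu^{**}$ with $v[\alpha](1)=2b\theta$. Put $x^+=1$, $x^-=1-\theta^2$, $f^+=f(1)$ and $f^-=f(1-)$.

In both cases $f^+\ne f^-$. Move the mass of $\alpha$ near $J$ by at most $\theta$, to obtain a measure $\beta$ supported at distance at least $\theta$ from $J$. Then $\|\alpha-\beta\|\le R_0\theta$.

Let $\mu^\pm$ be the chosen solutions with data $\beta+\theta\delta_{x^\pm}\in\mathcal M_{R_0}$. These data are at distance at most $2\theta^3$. So (ii) gives

$$\sup_{t\le T}\|\mu^+_t-\mu^-_t\|=O(\theta^3). \tag{16}$$

*The added particles.* For $t\le\theta$ we have $\|\mu^\pm_t-\alpha\|\le(R_0+1+\Lambda)\theta$. Hence $|v[\mu_t^\pm](z)-v[\alpha](z)|\le b\theta$. For small $\theta$ it follows that

$$|v[\mu^\pm_t](x)|\le4b\theta\qquad\text{whenever }|x-z|\le2\theta^2.$$

In the endpoint case we also have $v[\mu_t^\pm](1)\ge b\theta>0$.

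Up to time $t_*=c\theta$, the added particles therefore move by at most $\theta^2/2$. A particle starting at distance $\theta^2$ from $z$ stays strictly on its side of $z$, and a particle starting at $z=1$ stays there. So the rate along the particle starting at $x^\pm$ is $f^\pm+O(\theta^2)$. By (10), its mass at time $t_*$ is

$$\theta\exp\big(c\theta f^\pm+O(\theta^3)\big)=\theta+cf^\pm\theta^2+O(\theta^3).$$

*The remaining mass.* Up to time $t_*$, the $\mu^+$- and $\mu^-$-characteristics from a point of $\operatorname{supp}\beta$ move by at most $\theta/2$. They stay in the same component of $[0,1]\setminus J$, on which $f$ is Lipschitz. By (7) and (16), they are $O(\theta^3)$ apart. So the contributions of $\beta$ to the two total masses differ by $O(\theta^3)$.

Altogether,

$$\|\mu^+_{t_*}-\mu^-_{t_*}\|\ge|\mu^+_{t_*}(K)-\mu^-_{t_*}(K)|=c\,|f^+-f^-|\,\theta^2+O(\theta^3).$$

This contradicts (16) as $\theta\to0$.

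### Part (b)

Choose $c>0$ and a Lipschitz cutoff $0\le\zeta\le1$, equal to $1$ near $G$, such that $|v[\mu_0]|\ge2c$ on $\operatorname{supp}\zeta$. Define

$$f_c[\mu]=(1-\zeta)f+\zeta f\,\frac{v[\mu]^2}{\max(v[\mu]^2,c^2)}.$$

This rate is admissible by Proposition 1(c). It is bounded by $\|f\|_\infty$, and it equals $f$ when $\mu$ is near $\mu_0$. By (11), the equations with rates $f$ and $f_c$ have the same solutions from $\mu_0$ on a short time interval. Theorem B thus gives local existence and uniqueness from every datum whose velocity has no zero on $G$.

By (10), solutions can be restarted and concatenated. Continue the solution to the maximal interval $[0,T^*)$ on which $v[\mu_t]$ has no zero on $G$. Local uniqueness shows that it is the only solution there.

If $T^*<\infty$, then (11) gives a limit at $T^*$, and (10) remains valid there by continuity. If the limiting velocity had no zero on $G$, the solution could be continued, contradicting maximality.

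### Part (c)

*Non-existence.* Take $v[\mu]\equiv\mu([0,1])-1$ and $\mu_0=\delta_1$. By (10), a solution has the form $w_t\delta_{X_t}$, where

$$w_t=\exp\big(-|\{s\le t:X_s=1\}|\big).$$

The velocity is $w_t-1\le0$, so $X$ is nonincreasing.

If $X_\tau=1$ for some $\tau>0$, then $X\equiv1$ on $[0,\tau]$. The velocity is then $e^{-t}-1<0$ on $(0,\tau]$, contrary to (8). Hence $X_t<1$ for all $t>0$. But then $w\equiv1$, the velocity vanishes, and $X\equiv1$. This is again a contradiction.

*Non-uniqueness.* Choose a Lipschitz function $\varphi$ with $\varphi(x)=x$ on $[0,\frac13]$ and $\varphi=0$ on $[\frac23,1]$. Take

$$v[\mu](x)=1-x+x\big(4-2\mu([0,1])-\langle\mu,\varphi\rangle\big),\qquad\mu_0=\delta_0+\delta_1.$$

Let $w_t$ be either $e^{-t}$ or $1$. In each case solve

$$\dot y=1-y+y(2-2w_t-y),\qquad y_0=0,$$

so that $y_t=t+O(t^2)$. Put $u(t,x)=1-x+x(2-2w_t-y_t)$, and let $X$ be the particle path of $u$ starting at $1$. For small $t$, the curve $\mu_t=\delta_{y_t}+w_t\delta_{X_t}$ satisfies $v[\mu_t]=u(t,\cdot)$.

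- If $w_t=e^{-t}$, then $u(t,1)=t+O(t^2)>0$ for small $t>0$. So $X\equiv1$, and the weight in (10) is $e^{-t}$.
- If $w_t=1$, then $u(t,1)=-t+O(t^2)<0$ for small $t>0$. By (8), $X$ spends zero time at $1$, and the weight in (10) is $1$.

Both curves satisfy (10), so they are distinct mild solutions with the same datum. ∎
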